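# Winning a Supermajority with k Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph whose vertices rank their neighbors, possibly with ties, we ask how decisively $k$ matchings can defeat every other matching. Each vertex compares its partner in the challenger with its best partner in the $k$ matchings. We show that a vote ratio of $k-1$ to $1$ can be achieved in polynomial time, for $k\ge 2$ in bipartite graphs and for $k\ge 3$ in all graphs. For bipartite graphs with strict lists the ratio is $k$ to $1$. All these ratios are best possible. In particular, three matchings win two thirds of the votes cast in any roommates instance, and a popular pair of matchings can be computed efficiently in any marriage instance with ties. The algorithms extend the reduction from dominant matchings to stable matchings.

## 1 Introduction

Our input is a graph $G=(V,E)$ with $n$ vertices, $m$ edges and no isolated vertex. Each vertex $v$ ranks its neighbors by a weak order $\succeq_v$ and ranks being unmatched, written $\emptyset$, last. We call $G$ a *roommates instance*, and a *marriage instance* if it is bipartite.

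A matching is *popular* if it does not lose a head-to-head election against any matching. Marriage instances with strict lists always have popular matchings [10]. This fails once ties or odd cycles are allowed, and Fig. 1 shows an example.

$$a_1,a_2,a_3:\quad b_1\succ b_2\succ b_3 \qquad\qquad b_1,b_2,b_3:\quad a_1\sim a_2\sim a_3$$

*Fig. 1. A matching that is not perfect loses to any extension of it. The matching $\{a_1b_1,a_2b_2,a_3b_3\}$ loses by two votes to one against $\{a_2b_1,a_3b_2,a_1b_3\}$. The other perfect matchings are symmetric.*

One remedy is to let a small set $\mathcal M$ of matchings stand for election together [4, 14]. Let $\mathcal M(v)$ be a best partner of $v$ in the matchings of $\mathcal M$, or $\emptyset$ if there is none. For a matching $N$, let $\phi(\mathcal M,N)$ count the vertices $v$ with $\mathcal M(v)\succ_v N(v)$. Let $\phi(N,\mathcal M)$ count those with $N(v)\succ_v\mathcal M(v)$.

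**Definition 1.** A set $\mathcal M$ of matchings is *$t$-winning* if $\phi(\mathcal M,N)\ge t\cdot\phi(N,\mathcal M)$ for every matching $N$.

So no challenger collects more than a $1/(t+1)$ fraction of the votes cast. The $1$-winning sets are the *popular winning sets* of [4]. Our problem is to find the largest $t$ that $k$ matchings can guarantee, and to compute such matchings.

A natural approach is to let each vertex choose one partner and to let each vertex be chosen at most $k-1$ times. The chosen edges then have maximum degree at most $k$. However, the place that a vertex reserves for its own choice may be wasted. In Fig. 1 with $k=2$, the vertices $a_i$ and $b_i$ may choose each other for every $i$, and the result is a single unpopular matching. It is better for $b_1$ to give up its choice and accept both $a_1$ and $a_2$. The difficulty is to decide who gives up, since a vertex that withdraws changes the demand for the others.

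**Our contribution.** The following theorem is our main result.

**Theorem 1.** *In each case below, a $t$-winning set of at most $k$ matchings exists and can be computed in the stated time. In each case, existence fails for every larger $t$.*

| Instance | Range of $k$ | Ratio $t$ | Time |
|---|---|---|---|
| marriage, strict lists | $k\ge1$ | $k$ | $O(km)$ |
| marriage, ties allowed | $k\ge2$ | $k-1$ | $O(kmn)$ |
| roommates, ties allowed | $k\ge3$ | $k-1$ | polynomial in $k$ and $n$ |

1. We give a certificate for winning sets in terms of *seatings*. In a seating, a vertex either chooses a partner or gives up its choice and accepts $k$ others.
2. We show that one stable matching in an auxiliary graph $G'$ decides who gives up. This settles marriage instances. For $k=2$, it computes a popular winning set of two matchings when there are ties, and a set that wins two thirds of the votes cast when there are none.
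3. In a roommates instance, $G'$ may have only a stable half-matching, and rounding it leaves some vertices unserved. We repair these vertices without reducing the ratio when $k\ge3$.

The theorem does not settle the case $k=2$ for roommates instances with ties, and it concerns unweighted voters only.

**Related results.** Popular matchings were introduced by Gärdenfors [10]. Deciding whether one exists is NP-hard for marriage instances with ties [1] and for roommates instances with strict lists [9, 11]. Building on the algorithm of [13], Cseh and Kavitha [6] showed that dominant matchings are the images of the stable matchings of an auxiliary graph. For $k=1$, our graph $G'$ is the bidirected form of their construction, which appears in [9].

Connor et al. [4] showed that three matchings suffice for $t=1$ in marriage and roommates instances with ties, even for weighted voters. They left open whether two suffice. They proved that two do suffice for strict unweighted roommates instances and for one-sided preferences. Kavitha, Matuschke and Schmidt-Kraepelin [14] obtained the one-sided result independently, also under matroid constraints. For unweighted voters, Theorem 1 raises the guarantee for three matchings from $t=1$ to the optimal $t=2$.

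In general elections, winning sets were introduced by Elkind, Lang and Saffidine [8]. Five candidates suffice for a simple majority [3, 17], and a recent construction shows that three do not (see [12]).

We use several known tools. Our certificate is a dual solution of the kind used in [15]. Proposals at many levels appear in [13], and repeated proposals within a tie appear in Király's algorithm [16]. Csáji [5] combined edge duplication with stable half-matchings in general graphs.

*Organization of the paper.* Section 2 gives the certificate. Section 3 constructs $G'$ and treats marriage instances. Section 4 treats roommates instances, and Section 5 shows that the ratios are optimal.

## 2 A certificate for winning sets

A *seating* $f$ assigns to each vertex $v$ a neighbor $f(v)$, called its *seat*, or sets $f(v)=\emptyset$. The vertices $v$ with $f(v)=u$ are the *guests* of $u$. Let $E_f=\{vf(v): f(v)\neq\emptyset\}$.

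**Lemma 1.** *Suppose $(V,E_f)$ has maximum degree at most $k$. If $G$ is bipartite or $k\ge3$, then $E_f$ can be partitioned into $k$ matchings, some possibly empty, in linear time.*

*Proof.* Each component of $(V,E_f)$ has at most as many edges as vertices, so it contains at most one cycle. Color this cycle with two colors if it is even and with three if it is odd. These colors are available: a cycle forces $k\ge2$, and an odd cycle occurs only when $k\ge3$.

Now traverse the component outwards from its cycle, or from any vertex if it is a tree. At each vertex, give the uncolored edges distinct colors not yet used at that vertex. These edges lead to vertices that have no colored edge yet, so no conflict arises. ∎

Our seatings come with a partition $V=W\cup S\cup D$ and a set $R\supseteq S\cup D$. The vertices of $S$ have given up their choice, and those of $W$ are ordinary choosers. The set $D$ holds exceptional vertices that arise from odd cycles. The set $R$ holds vertices whose places are scarce. We consider four conditions.

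- **(P1)** Each $u\in S$ has $f(u)=\emptyset$ and exactly $k$ guests. Each vertex of $R\setminus S$ has exactly $k-1$ guests. Every other vertex has at most $k-1$ guests.
- **(P2)** If $v\in W$ and $u\succ_v f(v)$, then $u\in S$ and $u$ has a guest $g\succeq_u v$.
- **(P3)** If $v\in W$, $f(v)\in R$ and $u\sim_v f(v)$, then $u\in R$.
- **(P4)** If $v\in D$ and $u\succ_v f(v)$, then $u\in R$. Moreover, no two adjacent vertices $u,v\in D$ satisfy both $u\succ_v f(v)$ and $v\succ_u f(u)$.

Condition (P1) implies that $(V,E_f)$ has maximum degree at most $k$.

**Lemma 2.** *Suppose (P1)–(P4) hold, and let $\mathcal M$ be a set of matchings whose union is $E_f$.*

1. *If $k\ge3$, or if $k=2$ and $D=\emptyset$, then $\mathcal M$ is $(k-1)$-winning.*
2. *If all lists are strict, $D=\emptyset$ and $R=S$, then $\mathcal M$ is $k$-winning.*

*Proof.* Let $t$ be the claimed ratio. For a neighbor $u$ of $v$, or for $u=\emptyset$, define
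$$s_v(u)=\begin{cases}t&\text{if }u\succ_v\mathcal M(v),\\ 0&\text{if }u\sim_v\mathcal M(v),\\ -1&\text{if }u\prec_v\mathcal M(v).\end{cases}$$
In the first case we say that $v$ *gains* on the edge $uv$. We must show that $\sum_v s_v(N(v))\le0$ for every matching $N$. Note that $v$ ranks $\mathcal M(v)$ at least as high as $f(v)$ and as each of its guests.

Let $r_v=1$ if $v\in R$ and let $q_v=1$ if $f(v)\in R$, both being $0$ otherwise. Let every guest of a vertex in $R$ pay one unit to that vertex. The balance of $v$ is then
$$\alpha_v=r_v\cdot|f^{-1}(v)|-q_v .$$
Thus $\sum_v\alpha_v=0$, and (P1) gives
$$\alpha_v=k\ \text{ on }S,\qquad \alpha_v=k-1-q_v\ge k-2\ \text{ on }R\setminus S,\qquad \alpha_v=-q_v\ge-1\ \text{ outside }R.$$

We have $s_v(\emptyset)\le\alpha_v$ for every $v$. Indeed, $s_v(\emptyset)=-1$ unless $v$ has no partner in $\mathcal M$, and in that case $q_v=0$. So it is enough to prove, for every edge $uv$, that
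$$s_u(v)+s_v(u)\le\alpha_u+\alpha_v. \tag{1}$$
Summing over the edges of $N$ and the vertices that $N$ leaves unmatched then gives $\sum_v s_v(N(v))\le\sum_v\alpha_v=0$.

**Claim 1.** *If $v\in W$ and $u\notin S$ is a neighbor of $v$, then $v$ does not gain on $uv$, and $s_v(u)\le r_u-q_v$.*

By (P2) we have $u\preceq_v f(v)\preceq_v\mathcal M(v)$, so $v$ does not gain. The inequality is immediate if $s_v(u)=-1$. Otherwise $s_v(u)=0$ and $u\sim_v f(v)$, so (P3) gives $r_u\ge q_v$. This proves the claim.

We now verify (1) for part 1, where $t=k-1$. Up to exchanging $u$ and $v$, there are four cases.

*Case 1: $u\in S$ and $v\in S\cup D$.* The left side of (1) is at most $2k-2$. The right side is at least $k+(k-2)$.

*Case 2: $u\in S$ and $v\in W$.* If $v$ gains, then by (P2) the vertex $u$ has a guest at least as good as $v$, so $u$ does not gain. Hence at most one endpoint gains, and the left side is at most $k-1\le\alpha_u+\alpha_v$.

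*Case 3: $u,v\in W$.* By Claim 1 the left side is at most
$$(r_v-q_u)+(r_u-q_v)=(r_u-q_u)+(r_v-q_v).$$
This is at most $\alpha_u+\alpha_v$ because $k\ge2$.

*Case 4: $u\in D$ and $v\in W\cup D$.* Here $k\ge3$. If neither endpoint gains, the left side is at most $0\le(k-2)-1\le\alpha_u+\alpha_v$. Otherwise Claim 1 and (P4) show that exactly one endpoint gains, that it lies in $D$, and that the other endpoint lies in $R$. The left side is then at most $k-1\le2(k-2)\le\alpha_u+\alpha_v$.

For part 2 we have $t=k$, and Case 4 does not occur. In Case 1 both endpoints lie in $S$, so the right side is $2k$. In Case 3 we have $r_u=r_v=0$, so the argument holds for every $k\ge1$.

In Case 2, at most one endpoint gains, as before. If one does, then $uv\notin E_f$. Since lists are strict, the other endpoint is not indifferent and scores $-1$. So the left side is at most $k-1$ whether or not an endpoint gains. ∎

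## 3 From stable half-matchings to seatings

In this section we construct a seating that satisfies (P1)–(P3) in any graph $G$. When $G$ is bipartite we will have $D=\emptyset$, so (P4) will hold as well.

Consider a loopless multigraph in which each node strictly ranks its incident edges. A *half-matching* gives each edge a value in $\{0,\frac12,1\}$ so that the values at each node sum to at most $1$. A node is *full* if this sum is $1$, and an edge is *used* if its value is positive. An edge $e$ is *dominated* at an endpoint $y$ if $y$ is full and ranks each of its used edges at least as high as $e$. The half-matching is *stable* if every edge is dominated at some endpoint.

**Theorem 2 (from [7, 18]).** *A stable half-matching whose edges of value $\frac12$ form node-disjoint cycles exists and can be computed in polynomial time. If the multigraph is bipartite, a stable half-matching with values in $\{0,1\}$ can be computed in linear time.*

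Tan [18] treats simple graphs. Parallel edges are removed by the standard gadget of [2].

### 3.1 The graph $G'$

Fix a number $L\ge1$ of levels. For each $v\in V$, the graph $G'$ has a *main node* $v_0$ and $k-1$ *chairs* $v_1,\dots,v_{k-1}$. Each edge of $G'$ is a *request* with a sender and a receiver. For every ordered pair $(v,u)$ of adjacent vertices, $v_0$ sends the following requests to $u$:

- a request of *level* $\ell$ to the chair $u_i$, for each $1\le i\le k-1$ and $1\le\ell\le L$;
- one *final request* to $u_0$.

The preferences in $G'$ are as follows, with all remaining ties broken arbitrarily.

- A chair prefers requests of higher level.
- A main node $v_0$ prefers every request it receives to every request it sends. It ranks received requests by $v$'s preference between their senders.
- The node $v_0$ ranks the requests it sends first by $v$'s preference between the receiving vertices. Within one tie class of $v$, all requests of level $1$ come first, then all of level $2$, and so on. The final requests to that class come last.

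So $v$ tries every chair of a tie class, at every level, before asking a member of that class to give up its choice. The graph $G'$ has $O(kLm)$ edges, and it is bipartite if $G$ is.

Take a stable half-matching of $G'$ as in Theorem 2. We round it to a matching $M'$ as follows. Keep all edges of value $1$, and keep alternate edges of each even cycle of half-edges.

On an odd cycle, some node sends one of its two cycle edges and receives the other. Otherwise, nodes that send both edges would alternate with nodes that receive both. This node is a main node, since chairs send nothing. *Leave out* one such node from each odd cycle, and match the remaining nodes along the cycle.

Every full node that is not left out is now matched in $M'$ by a used edge. A node that is not full has no used edge. We read off a seating from $M'$:

- $f(v)=u$ if $M'$ contains a request from $v_0$ to a node of $u$, and $f(v)=\emptyset$ otherwise;
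- $S$ is the set of vertices $u$ such that $u_0$ receives a request in $M'$;
- $D$ is the set of vertices whose main node was left out, and $W=V\setminus(S\cup D)$.

### 3.2 The seating satisfies (P1)–(P3)

We use the following consequence of stability.

$(\ast)$ *If $v_0$ sends a used request $e$, then every request that $v_0$ sends and ranks above $e$ is dominated at its receiver. If $v_0$ has no used edge, then every request it sends is dominated at its receiver.*

**Lemma 3.** *Condition (P2) holds.*

*Proof.* Let $v\in W$ and $u\succ_v f(v)$. Either $v_0$ has no used edge, or it sends a request in $M'$ and ranks its final request to $u$ above that request. By $(\ast)$, the final request from $v$ to $u$ is dominated at $u_0$.

So $u_0$ is full, and each of its used edges is a final request received from a vertex $g\succeq_u v$. A node that is left out sends a used request, so $u_0$ is not left out. Hence $M'$ contains one of these final requests. ∎

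Let $\lambda(u)$ be the largest $\ell\in\{1,\dots,L\}$ such that all chairs of $u$ are full and all their used requests have level at least $\ell$. Let $\lambda(u)=0$ if there is no such $\ell$. If $\lambda(u)\ge1$, then all chairs of $u$ are matched in $M'$.

**Claim 2.** *Suppose $v_0$ sends a used request $e$ to a node of $w$, and let $u\sim_v w$, possibly with $u=w$. If $e$ is final, then $\lambda(u)=L$. If $e$ has level $\ell$, then $\lambda(u)\ge\ell-1$.*

*Proof.* Put $j=L$ in the first case and $j=\ell-1$ in the second. We may assume $j\ge1$. The node $v_0$ ranks its level-$j$ requests to the chairs of $u$ above $e$. By $(\ast)$, each of them is dominated at its chair. Thus $\lambda(u)\ge j$. ∎

The main node of each vertex of $S\cup D$ receives a used final request. So Claim 2 gives $\lambda=L$ on $S\cup D$.

**Lemma 4.** *If $L=n+1$, there is a set $R\supseteq S\cup D$ for which (P1) and (P3) hold. If all lists are strict and $D=\emptyset$, they hold for $R=S$ already with $L=1$.*

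*Proof.* A vertex of $S$ has all $k$ of its nodes matched by received requests. These come from distinct senders, because $M'$ is a matching. So it has $k$ guests and no seat. Any other vertex has guests only on its $k-1$ chairs. This proves the second statement, since (P3) is trivial for strict lists.

Now let $L=n+1$. As there are only $n$ vertices, some $c\in\{0,1,\dots,n\}$ is not a value of $\lambda$. Put
$$R=\{u:\lambda(u)>c\}.$$
This set contains $S\cup D$. All chairs of its vertices are matched, so (P1) holds.

For (P3), let $v\in W$, $w=f(v)\in R$ and $u\sim_v w$. If the request of $v$ in $M'$ is final, then $\lambda(u)=L>c$ by Claim 2. Otherwise it has a level $\ell\ge\lambda(w)\ge c+1$, and Claim 2 gives $\lambda(u)\ge c$. Since $c$ is not a value of $\lambda$, we get $u\in R$. ∎

If $G$ is bipartite, we take an integral stable matching of $G'$, so $D=\emptyset$. We use $L=n+1$ in general and $L=1$ for strict lists. Lemmas 1–4 now give the following theorem.

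**Theorem 3.** *In a marriage instance with ties, a $(k-1)$-winning set of at most $k$ matchings can be computed in $O(kmn)$ time for every $k\ge2$. If all lists are strict, a $k$-winning set of at most $k$ matchings can be computed in $O(km)$ time for every $k\ge1$.*

## 4 The roommates problem

Let $G$ be an arbitrary graph and let $k\ge3$. Section 3, with $L=n+1$, gives a seating that satisfies (P1)–(P3). Each vertex of $D$ has $k-1$ guests and no seat. We now establish (P4) without giving any vertex of $W$ a worse seat.

For the current $f$ and $R$, let $H$ be the following directed graph on $V\setminus R$. It has an arc from $y$ to $y'\ne y$ if $y$ has a guest $g\in W$ with $y'\sim_g y$.

Initially all vertices of $D$ are *waiting*. While some vertex $v$ is waiting, mark it as no longer waiting and scan its neighbors $u$ from best to worst, breaking ties arbitrarily.

1. If $u$ is waiting, set $f(v)=u$ and move $u$ from $D$ to $S$. The vertex $u$ is no longer waiting. End the scan.
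2. Otherwise, if $u\in R$, go to the next neighbor.
3. Otherwise, let $X$ be the set of vertices reachable from $u$ in $H$, including $u$.
   - (a) If some vertex of $X$ has fewer than $k-1$ guests, take a simple path $u=y_0,y_1,\dots,y_j$ to such a vertex. For each $i<j$, move a guest that defines the arc $(y_i,y_{i+1})$ from $y_i$ to $y_{i+1}$. Set $f(v)=u$ and end the scan.
   - (b) Otherwise add $X$ to $R$ and go to the next neighbor.

If the scan exhausts the list of $v$, then $f(v)$ remains $\emptyset$.

*Running time of the algorithm.* Each vertex scans its list at most once, and each step needs at most one graph search. So the running time is polynomial.

*Correctness of the algorithm.* This is shown by the following lemma.

**Lemma 5.** *The algorithm preserves (P1)–(P3), and (P4) holds when it ends.*

*Proof.* For (P1), the vertex $u$ in Step 1 has no seat and $k-1$ guests, and it receives its $k$-th guest as it enters $S$. In Step 3(a), only $y_j$ changes its number of guests, and it had room for one more. In Step 3(b), every vertex added to $R$ has exactly $k-1$ guests.

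For (P2), a vertex of $W$ only moves between seats that it ranks equally. The set $S$ only grows, and guests of vertices in $S$ never move.

For (P3), the set $R$ only grows, and a guest that moves receives a seat outside $R$. Suppose $X$ is added to $R$, and let $g\in W$ have its seat in $X$. Every vertex tied with this seat in the list of $g$ is already in $R$ or is reachable in $H$ from the seat. In the latter case it belongs to $X$.

It remains to prove (P4). Let $v$ belong to $D$ at the end, so that $v$ has scanned its list. Every neighbor $u\succ_v f(v)$ was passed over in Step 2 or Step 3(b), and therefore lies in $R$.

Finally, let $u$ and $v$ be adjacent vertices that both remain in $D$, where $v$ scanned first. Then $u$ was waiting during the scan of $v$. By Step 1, that scan ended no later than at $u$. Hence $f(v)\succeq_v u$. ∎

Together with Lemmas 1 and 2, this proves the following theorem.

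**Theorem 4.** *In a roommates instance with ties, a $(k-1)$-winning set of at most $k$ matchings can be computed in polynomial time for every $k\ge3$.*

## 5 The ratios are optimal

We show that the ratios in Theorems 3 and 4 cannot be improved. The instance is a longer version of Fig. 1.

**Theorem 5.** *Let $k\ge1$. For every $t>k-1$, some marriage instance with ties has no $t$-winning set of at most $k$ matchings. For every $t>k$, the same holds for some marriage instance with strict lists.*

*Proof.* Take the complete bipartite graph with sides $B=\{b_1,\dots,b_p\}$ and $A$, where $|A|=(k+1)p$. Every vertex of $A$ has the list $b_1\succ\dots\succ b_p$.

Let $\mathcal M$ be any set of at most $k$ matchings. Let $A_i$ be the set of vertices of $A$ whose best partner in $\mathcal M$ is $b_i$. Then $|A_i|\le k$, so at least $p$ vertices of $A$ have no partner in $\mathcal M$.

We build a matching $N$ that covers $B$. If $i<p$ and $A_{i+1}\neq\emptyset$, match $b_i$ to a vertex of $A_{i+1}$. Otherwise match $b_i$ to a not yet chosen vertex of $A$ that has no partner in $\mathcal M$. All $p$ chosen vertices prefer $N$, so $\phi(N,\mathcal M)\ge p$.

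At most $k$ vertices of $A_1$ prefer $\mathcal M$ to $N$, and at most $k-1$ vertices of each $A_i$ with $i\ge2$ do so. Hence at most $(k-1)p+1$ vertices of $A$ prefer $\mathcal M$.

If every vertex of $B$ is indifferent among its neighbors, none of them prefers $\mathcal M$. The ratio $\phi(\mathcal M,N)/\phi(N,\mathcal M)$ is then at most $k-1+1/p$. If the vertices of $B$ have arbitrary strict lists, they add at most $p$ votes for $\mathcal M$, and the ratio is at most $k+1/p$. Taking $p$ large proves both statements. ∎

Every marriage instance is also a roommates instance, so Theorems 3–5 prove Theorem 1.

**Conclusions and open problems.** We determined the best ratio that $k$ matchings can guarantee in marriage instances, and in roommates instances with ties when $k\ge3$.

The main remaining question is whether two matchings are $1$-winning in every roommates instance with ties [4, 14]. Our proof uses $k\ge3$ in exactly two places: to color odd cycles in Lemma 1, and in Case 4 of Lemma 2. We also do not know whether the ratio $k$ can be achieved in roommates instances with strict lists for $k\ge2$, or whether Theorem 4 extends to weighted voters.
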